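# Open-loop targeting of qubit states from unknown initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an open-loop scheme that takes a qubit from an unknown state to any pure target in the spin-boson model with exponential cutoff, and we bound the speed of all such schemes. The dynamics is treated exactly, at any coupling strength and any positive temperature. In a time $T$ the scheme reaches infidelity $T^{-\beta\omega_c}$, up to logarithms. Conversely, in an Ohmic environment no control, however strong or fast, gets below $T^{-C(\ln\ln T)^2}$. For super-Ohmic environments with integer exponent the bound is $T^{-C\ln T}$. The lowest attainable temperature therefore falls only as a power of $\ln T$, whereas the general forms of the third law allow a power of $T$.

## I. Introduction

Open-loop control protects a qubit by modulating its interaction with the environment, without measurements [1]. D'Helon, Protopopescu and Perez [2] used it to steer a qubit between two pure states in the spin-boson model. Their analysis is of first order in the coupling and the control, and is supported by simulations. Unlike the feedback scheme [3] with which they compare it, their scheme needs the initial state to be known. They also conjectured that the target cannot be purer than the initial state.

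It has since become clear that a driven qubit can pass entropy to its environment. Allahverdyan *et al.* [4] showed that pulses can cool a spin through its dephasing bath, and Clausen *et al.* [5] optimized such cooling at second order in the coupling. For Markovian equations, reachable sets [6] and time-optimal reset protocols [7] are known. Beyond that approximation, reset has been optimized numerically [8].

Limits on all protocols come from quantitative forms of the third law. Masanes and Oppenheim [9] bound $\ln(1/\varepsilon)$, where $\varepsilon$ is the final error, by a power of the duration $T$. The power is $T^7$ for a radiation bath when the available work grows linearly in time; see also Ref. [10]. Van Vu and Saito [11] bound $\ln(1/\varepsilon)$ in terms of $T$ times a thermokinetic cost. These results are very general, and they leave room for exponentially fast targeting.

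Here we remove both the known initial state and the perturbative approximation from Ref. [2], and show that the resulting scheme cannot be made much faster. Let $\varepsilon_*(T)$ be the infimum, over all controls of duration at most $T$, of the infidelity for the worst initial state. For an Ohmic environment with cutoff $\omega_c$ and inverse temperature $\beta$, we prove that for large $T$

$$
T^{-C(\ln\ln T)^2}\le\varepsilon_*(T)\le T^{-\beta\omega_c}(\ln T)^{C}. \tag{1}
$$

The exponent on the right is the one suggested by the golden rule, and we establish it for the exact dynamics. The left-hand inequality is the main result. For this model it replaces the power of $T$ in earlier bounds on $\ln(1/\varepsilon)$ by nearly $\ln T$, with no assumption on the work, amplitude or bandwidth of the control.

Section II describes the model and Section III constructs the control. Section IV proves the limit on arbitrary controls. Section V collects the results and compares them with earlier work.

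## II. The Model

We use the Hamiltonian of Ref. [2], without the rotating wave approximation:

$$
H(t)=\tfrac12\omega_0\sigma_z+H_e+(\mathbf e\cdot\boldsymbol\sigma)B+u_x(t)\sigma_x+u_y(t)\sigma_y . \tag{2}
$$

Here $H_e$ describes free bosons and $B$ is linear in their amplitudes. The unit vector $\mathbf e$ is arbitrary, so adiabatic decoherence ($\mathbf e=\hat z$), thermal decoherence ($\mathbf e=\hat x$) and their combinations are treated together. The environment starts in equilibrium, uncorrelated with the qubit.

The spectral density is $J(\omega)=\lambda\omega^se^{-\omega/\omega_c}$, with $\lambda>0$ and $s$ a positive integer. The Ohmic case is $s=1$, and the thermal model of Ref. [2] has $s=3$. We set $\hbar=\omega_c=1$ and write $L=\ln(1/\varepsilon)$, with $\varepsilon$ small. Positive constants $C,c$ may change from line to line, and never depend on $\varepsilon$, $T$ or the control.

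### A. The environment

The correlation function is

$$
\Gamma(t)=\langle B(t)B(0)\rangle=\int_{\mathbb R} S(\omega)e^{-i\omega t}d\omega,\qquad S(\omega)=\frac{J(|\omega|)}{|1-e^{-\beta\omega}|}. \tag{3}
$$

We shall use the two properties

$$
|\Gamma^{(n)}(t)|\le \frac{C^{n+1}n!}{1+t^2},\qquad S(\omega)\ge c\min(1,|\omega|)^{s-1}e^{-C|\omega|}. \tag{4}
$$

The first holds because $\omega^nS$ and its second distributional derivative have total mass at most $C^{n+1}n!$.

In the Araki–Woods representation [12], the thermal state is the vacuum $\Omega$ of the Fock space over $L^2(\mathbb R)$, and

$$
B(t)=a(f_t)+a^\dagger(f_t),\qquad f_t(\omega)=\sqrt{S(\omega)}\,e^{i\omega t}.
$$

### B. The control

In the interaction representation with respect to $H_e$ and the driven qubit,

$$
H_I(t)=A(t)B(t),\qquad A(t)=\mathbf n(t)\cdot\boldsymbol\sigma . \tag{5}
$$

Let $U(t,t')$ be the propagator. Choose the basis so that, in this frame, the target is $|1\rangle$, and put $P=|2\rangle\langle2|$. The error for an initial state $v$ is $\|PU(T,0)\,v\otimes\Omega\|^2$.

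Physical controls have $|\mathbf n|=1$, but we allow all measurable $\mathbf n$ with $|\mathbf n|\le1$. This can only strengthen a lower bound on the error.

It is also harmless for an upper bound. A piecewise continuous $\mathbf n$ is a weak limit of unit vectors that switch rapidly between opposite directions, as in Ref. [1]. Short strong pulses of $\sigma_x$ and $\sigma_y$ produce these switches, and a last pulse aligns $|1\rangle$ with any desired target. Each term of the Dyson series for the error converges in this limit. By Wick's theorem the series is dominated by that of $\exp[2\Gamma(0)T^2]$. Thus controls of finite amplitude approach the error of $\mathbf n$ as closely as we wish, in the same time.

### C. Moments of the field

Let $U^\xi$ be the propagator with $B(t)$ replaced by $B(t)+\xi(t)$, where $\xi$ is a classical field. Each derivative with respect to $\xi$ inserts $-iA(t)$ between unitaries. Hence, at $\xi=0$,

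$$
\Big\|\frac{\delta^kU}{\delta\xi(t_1)\cdots\delta\xi(t_k)}\Big\|\le1,\qquad [a(g),U]=\int\langle g,f_u\rangle\frac{\delta U}{\delta\xi(u)}\,du . \tag{6}
$$

Repeated commutators give higher derivatives.

Let $\Psi=U(t,t')\,v\otimes\Omega$, where the unit vector $v$ may be entangled with an inert reference. Define

$$
|g|_1=\int_{t'}^t|\langle g,f_u\rangle|\,du,\qquad \mu(g)=\max(\|g\|,|g|_1).
$$

**Lemma 1.** *If each $a^\#$ is $a$ or $a^\dagger$, then*

$$
\|a^\#(g_1)\cdots a^\#(g_k)\,a(g_1')\cdots a(g_l')\Psi\|\le(8k)^{k/2}\prod_i\mu(g_i)\prod_j|g'_j|_1 .
$$

*Proof.* For $k=0$ this follows from Eq. (6) and $a(g)\Omega=0$. In general, square the norm and normal order the $2k$ operators in the middle. There are at most $4^k(2k)^k$ partial pairings. Each contraction is bounded by the norms of its two vectors, and what remains is bounded by the case $k=0$. ∎

In particular, $\|B(u)\Psi\|\le C$ at all times and for all controls.

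## III. Control Strategy

We apply a train of weak pulses of coupling at a high frequency $\nu$. Each pulse induces the transition $2\to1$ by spontaneous emission, while the reverse transition carries a Boltzmann factor.

**Theorem 1.** *For every pure target and all small $\varepsilon$, there is a control of finite amplitude and duration at most $\varepsilon^{-1/\beta}L^C$ whose error is at most $\varepsilon$ for every initial state.*

*Proof.* Put $\kappa=L^{-C_0}$ and $\nu=[L+(2C_0+1)\ln L]/\beta$, where $C_0$ is a large constant. For small $\varepsilon$ we have $\nu\le2L/\beta$, so the constants in Eq. (9) below do not depend on $C_0$. A pulse centered at $t$ is

$$
A(t+x)=\pm\kappa e^{-x^2}\big(e^{i\nu x}|2\rangle\langle1|+\text{h.c.}\big),\qquad |x|\le L . \tag{7}
$$

Pulses are separated by intervals of length $L^3$ on which $A=0$.

Start with the qubit maximally entangled with a reference. Let $\Psi=|1\rangle\Psi_1+|2\rangle\Psi_2$ be the state at the end of a pulse, and let $E=\|\Psi_2\|^2$. Let $W$ be the propagator of the next pulse. Its entries $W_{21}$ and $W_{12}$ are sums over odd $k$ of $(\mp i\kappa)^k$ times $W_+^{(k)}$ and $W_-^{(k)}$, respectively, where

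$$
W_\pm^{(k)}=\int_{x_1>\dots>x_k}e^{-\sum x_i^2}\,e^{\pm i\nu(x_1-x_2+\dots+x_k)}B(t+x_1)\cdots B(t+x_k)\,dx . \tag{8}
$$

Call a vector negligible if its norm is smaller than every fixed power of $\varepsilon$. By Lemma 1, the terms with $k>L$ give a negligible sum. We claim that for $k\le L$ and $E\ge\varepsilon^2$, up to negligible vectors,

$$
\|W_+^{(k)}\Psi_1\|\le L^{Ck}e^{-(1+\beta)\nu/2},\qquad \|W_-^{(k)}\Psi_2\|\le L^{Ck}e^{-\nu/2}\sqrt E . \tag{9}
$$

The first bound does not need the condition on $E$.

Normal order Eq. (8). In each annihilation operator write $f=\vartheta f+(1-\vartheta)f$. Here $\vartheta(\omega)$ has compact support, equals one near zero, and satisfies $|\vartheta^{(n)}|\le C^{n+1}(n!)^2$. This produces at most $L^{Ck}$ terms.

The function $S$ is analytic away from zero, so the $n$th derivative of $(1-\vartheta)S$ has $L^1$ norm at most $C^{n+1}(n!)^2$. Its Fourier transform therefore decays as $e^{-c\sqrt{|u|}}$. The earlier pulses are at distance at least $L^3$, so by Lemma 1 all terms containing $a((1-\vartheta)f)$ are negligible. In the other terms we remove the restriction $|x_i|\le L$, again with negligible error.

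Now translate all the $x_i$ together by $iy_+$ in $W_+^{(k)}$, and by $-iy_-$ in $W_-^{(k)}$, where

$$
y_+=\frac{1+\beta}2-\frac1L,\qquad y_-=\frac12-\frac1L .
$$

The contractions and the time ordering involve only differences, and are unchanged. The vectors $f_z$ in the creation operators are analytic for $-y_-\le\operatorname{Im}z\le y_+$, with $\mu(f_z)\le L^C$. The operators $a(\vartheta f_{\bar z})$ are entire in $z$, and $\mu(\vartheta f_{\bar z})\le C$ in this strip. The oscillating factor supplies $e^{-\nu y_\pm}$, and Lemma 1 gives the first bound in Eq. (9).

For the second, let $X$ be one of the resulting monomials. The moments of $X^\dagger X$ are log-convex, and $X$ commutes with $P$. With $q=\lceil L\rceil$, Lemma 1 gives

$$
\|X\Psi_2\|^2\le E^{1-1/q}\langle\Psi,(X^\dagger X)^q\Psi\rangle^{1/q}\le E\,L^{Ck}.
$$

This proves Eq. (9).

The first-order term also has a lower bound, valid in every state. With the restriction on $x$ removed, $M=W_-^{(1)}$ satisfies

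$$
[M^\dagger,M]=\pi\int_0^\infty J(\omega)\big[e^{-(\omega-\nu)^2/2}-e^{-(\omega+\nu)^2/2}\big]d\omega\ge ce^{-\nu}.
$$

Thus $\|M\Psi_2\|^2\ge ce^{-\nu}E$. For large $C_0$ this term dominates those with $k\ge3$. With $\gamma=c\kappa^2e^{-\nu}$ we obtain, for every $E$,

$$
\|W_{12}\Psi_2\|^2\ge\gamma(E-\varepsilon^2),\qquad \|W_{21}\Psi_1\|^2\le e^{-(1+\beta)\nu}.
$$

The new error is $E'=\|W_{22}\Psi_2+W_{21}\Psi_1\|^2$. Reversing the sign in Eq. (7) reverses $W_{21}$ and leaves $W_{22}$ unchanged. Averaging over the sign and using unitarity,

$$
\overline{E'}\le(1-\gamma)E+\gamma\varepsilon^2+e^{-(1+\beta)\nu}. \tag{10}
$$

After $\lceil2L/\gamma\rceil$ pulses with independent signs, the mean error is at most $2\varepsilon^2+C\varepsilon/L\le\varepsilon/4$. Some fixed sequence of signs does at least as well.

Every qubit density matrix is at most twice the maximally mixed one, so the worst error is at most $\varepsilon/2$. The duration is $O(L^4/\gamma)\le\varepsilon^{-1/\beta}L^C$. Section II B converts this into a physical control with error at most $\varepsilon$. ∎

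## IV. Limits of Open-loop Control

Put $\Lambda=L/\ln^2L$ if $s=1$, and $\Lambda=c_0\sqrt L$ if $s\ge2$. The small constant $c_0$ is fixed in Lemma 2.

**Theorem 2.** *There is $c_*>0$ such that the following holds for all small $\varepsilon$. If a control of duration $T\le e^{c_*\Lambda}$ has error at most $\varepsilon$ for one initial state $\psi$, then its error exceeds $1/2$ for some other initial state.*

We first show that the error for $\psi$ stays small under smooth changes of the environment. We then use such changes to replace the environment by an independent copy at chosen times. Comparing neighboring replacements yields a projector that the true dynamics nearly conserves, which prevents the qubit from forgetting its initial state.

Throughout, $r$ is a small time scale that depends only on the environment. The symbol $O(r)$ denotes a quantity or operator of norm at most a constant times $r$, with the constant independent of $r$. Other constants may depend on $r$.

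We prepend an interval of length at most $12r$ on which $A=0$, so that $T=6rN$ for an integer $N$, and $A=0$ on $[0,6r]$. Taking $c_*\le1/2$, we still have $T\le e^\Lambda$.

### A. Smooth changes of the environment

Let $M_n=n!\ln^{2n}(n+3)$. Since $\sum1/(n\ln^2n)$ converges, there are compactly supported cutoffs whose $n$th derivatives are bounded by $C^{n+1}M_n$. They come from infinite convolutions of box functions with widths proportional to $1/(n\ln^2n)$; see Theorem 1.3.5 of Ref. [13]. All cutoffs in time below are of this kind, with values in $[0,1]$.

For a function $h$ on $\mathbb R^k$ define

$$
[h]=\sup_{n_1,\dots,n_k}\frac{\|\partial_1^{n_1}\cdots\partial_k^{n_k}h\|_{L^1}}{\prod_iR^{n_i}M_{n_i}} . \tag{11}
$$

The constant $R$ is taken large enough to absorb the derivatives of the products of $\Gamma$ and cutoffs that occur below. This norm is multiplicative on tensor products.

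Let $\mathcal A_k(t_1,\dots,t_k)$ be the $k$th derivative of $PU^\xi(T,0)\,\psi\otimes\Omega$ at $\xi=0$. It has norm at most one and vanishes outside $[0,T]^k$. By hypothesis, $\|\mathcal A_0\|^2\le\varepsilon$.

**Lemma 2.** *There is $c_1>0$ such that, with $\delta=e^{-c_1\Lambda}$, for all $p,q$ and $h$,*

$$
\Big|\int h(\mathbf t,\mathbf u)\langle\mathcal A_p(\mathbf t),\mathcal A_q(\mathbf u)\rangle\,d\mathbf t\,d\mathbf u\Big|\le\delta\,C^{p+q}[h].
$$

*Proof.* Choose a Schwartz function $\theta$ whose Fourier transform is one on $[-1,1]$ and vanishes outside $[-2,2]$. Call any translate of $e^{int}\theta(t)$ an atom of frequency $n\in\mathbb Z$. Let $\varpi(x)=x/\ln^2(e^2+x)$, which is increasing and subadditive on $[0,\infty)$.

Split a function $h$ of $k$ variables into pieces $h_{\mathbf n}$, using in each frequency variable the integer translates of a smooth bump supported in $[-1,1]$. For $|n|\ge2$, the $n$th bump divided by $\omega^j$ is a Fourier multiplier on $L^1$ of norm at most $C^{j+1}|n|^{-j}$. Taking $j=\lfloor c\varpi(|n|)\rfloor$ in each variable gives, for some $c_2>0$,

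$$
\|h_{\mathbf n}\|_{L^1}\le C^k[h]\,e^{-2c_2\sum\varpi(|n_i|)} .
$$

Each $h_{\mathbf n}$ is reproduced by convolution with atoms of frequencies $n_i$. It therefore suffices to prove, for atoms $h_1,\dots,h_k$,

$$
\Big\|\int h_1\otimes\dots\otimes h_k\;\mathcal A_k\Big\|\le\delta\,C^ke^{c_2\sum\varpi(|n_i|)} . \tag{12}
$$

The left side is always at most $\|\theta\|_{L^1}^k$. For small enough $c_1$, this proves Eq. (12) when $k>\Lambda$. By subadditivity it also does so when $\sum|n_i|>c_3L$, where $c_3$ is a small constant. Assume from now on that $k\le\Lambda$ and $\sum|n_i|\le c_3L$.

Let $s=1$. By the lower bound on $S$ in Eq. (4), we can write $h_i(t)=\langle g_i,f_t\rangle$ with $\mu(g_i)\le e^{C(1+|n_i|)}$. This is where positive temperature is used. By Eq. (6), the vector in Eq. (12) is $X\mathcal A_0$, with $X=a(g_1)\cdots a(g_k)$. Lemma 1 gives

$$
\|X\mathcal A_0\|^2\le\|\mathcal A_0\|\,\|X^\dagger X\mathcal A_0\|\le\varepsilon^{1/2}(16k)^k\prod_i\mu(g_i)^2\le\varepsilon^{1/4}, \tag{13}
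$$

because $k\ln k=o(L)$ and $c_3$ is small.

For $s\ge2$ the spectrum vanishes at zero. Replace each atom by its $s$th finite difference with step $d=2e^\Lambda$, translating in the direction away from the middle of $[0,T]$. On $[0,T]$ this changes the atom by at most $Ce^{-\Lambda}$ in $L^1$. It therefore changes the left side of Eq. (12) by at most $C^ke^{-\Lambda}$.

The Fourier transform of the atom gains a factor of modulus at most $|d\omega|^s$. Hence $g_i$ now exists, with $\mu(g_i)\le d^se^{C(1+|n_i|)}$. The extra factor in Eq. (13) is $d^{2sk}\le e^{4sc_0^2L}$, which is absorbed if $c_0$ is small. ∎

Next, let $B'$ be another centered Gaussian field in a Fock vacuum. Suppose that on $[0,T]^2$ its correlation function is $\Gamma(t-u)+K(t,u)$. Define $\mathcal A'_k$ as before, with the same control and with $B'$ in place of $B$.

**Lemma 3.** *Suppose that $K(u,t)=\overline{K(t,u)}$, that $K$ is real for $|t-u|\le r$, and that $[K]\le C\ln(2+T)$. Then*

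$$
\Big\|\int h\,\mathcal A_k'\Big\|^2\le\delta\,(2+T)^CC^k[h]^2 .
$$

*Proof.* Let $Z(\xi',\xi)=\langle PU^{\xi'}\psi\otimes\Omega,PU^\xi\psi\otimes\Omega\rangle$. Wick's theorem, in the form of the influence functional [14], gives $Z=e^{\Delta_\Gamma}Z_0$. Here $Z_0$ belongs to the qubit without environment, and for any kernel $K$

$$
\Delta_K=\iint\Big[\frac{K^{\mathcal T}}2\frac{\delta^2}{\delta\xi(t)\delta\xi(u)}+\frac{\overline{K^{\mathcal T}}}2\frac{\delta^2}{\delta\xi'(t)\delta\xi'(u)}+K\frac{\delta^2}{\delta\xi'(t)\delta\xi(u)}\Big]dt\,du,
$$

with $K^{\mathcal T}(t,u)=K(\max(t,u),\min(t,u))$. All series converge absolutely by Eq. (6). Hence the functional for $B'$ is $e^{\Delta_K}Z$.

The kernel $K^{\mathcal T}$ equals $K$ on one side of the diagonal and $\overline K$ on the other. These agree near the diagonal, so $K^{\mathcal T}$ is smooth and $[K^{\mathcal T}]=[K]$. Expand the exponential and apply Lemma 2 to each term. The sum is at most $\delta C^{2k}[h]^2e^{2C^2[K]}$. ∎

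Changing a two-point function by a smooth kernel in this way is familiar from perturbative field theory [15].

### B. Cutting the environment

Divide $[0,T]$ into cells $[\tau_j,\tau_{j+1}]$, where $\tau_j=6rj$, with midpoints $t_j$. Let $\eta(x)$ vanish for $x\le0$ and equal one for $x\ge r$. Let $\rho$ equal one on $[-2r,2r]$ and vanish outside $[-3r,3r]$.

Attach to cell $j$ the auxiliary field

$$
b_j(t_j+x)=\rho(x)\big[B^{(1)}(x)+\eta(x)B^{(2)}(-x)+\eta(-x)B^{(3)}(-x)\big], \tag{14}
$$

built from three new independent copies of $B$. These fields serve only in the proof. Let $\mathcal F$ be the Fock space of $B$ and all the $b_j$.

Take two further copies $B_-$ and $B_+$. For $l=j+1$ or $l=j+2$, define

$$
\begin{aligned}
B'(t)&=\eta(t_j-t)B_-(t)+B_0(t)+\eta(t-t_l)B_+(t),\\
B_0(t)&=\eta(t-t_j)\eta(t_l-t)B(t)+b_j(t)+b_l(t).
\end{aligned} \tag{15}
$$

We check that Lemma 3 applies. Without the auxiliary fields, the correlation function is $\chi(t,u)\Gamma(t-u)$, where $\chi$ is a sum of products of cutoffs. For $|t-u|\le r$, we have $\chi=1$ unless both times lie within $2r$ of $t_j$, or both within $2r$ of $t_l$. Measuring the times $x,x'$ from that midpoint, $\chi$ is then

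$$
\chi_0=\eta(x)\eta(x')+\eta(-x)\eta(-x').
$$

The auxiliary field adds $\rho(x)\rho(x')(1-\chi_0)\operatorname{Im}\Gamma(x-x')$ to the imaginary part. Hence $\operatorname{Im}K=0$ for $|t-u|\le r$.

Moreover, $K(t,u)$ vanishes unless the interval between $t$ and $u$ meets $[\tau_j,\tau_{l+1}]$. We may cut $K$ off smoothly outside $[0,T]^2$, within unit distance. Equation (4) then gives $[K]\le C\ln(2+T)$.

Let $U'$ be the propagator for $B'$. We extract from it a column vector for the past and a row vector for the future.

For the past, let $c'_j\,v_j\otimes\varphi_j$ be the leading term in the Schmidt decomposition of $U(\tau_j,0)\,\psi\otimes\Omega$. Thus $c'_j\ge1/\sqrt2$. We regard $\varphi_j$ as a state of $B_-$.

For the future, define

$$
F_l=\max_{\|w\|=1}\|PU(T,\tau_l)\,w\otimes\Omega\|^2 .
$$

Suppose that $F_{l+1}>1/2$, and let $w_l$ attain this maximum. Let $\varphi_l'$ be the unit vector along $PU(T,\tau_{l+1})\,w_l\otimes\Omega$, regarded as a state of the qubit and $B_+$. Since $w_l$ is a top singular vector,

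$$
\langle\varphi_l'|U(T,\tau_{l+1})|\Omega_+\rangle=\sqrt{F_{l+1}}\;w_l^\dagger .
$$

Define the partial matrix elements

$$
z_j=\frac{\langle\varphi_j|U'(\tau_{j+1},0)|\psi\otimes\Omega_-\rangle}{c'_j},\qquad y_l=\frac{\langle\varphi'_l|U'(T,\tau_l)|\Omega_+\rangle}{\sqrt{F_{l+1}}} . \tag{16}
$$

These are a column and a row, each with two entries that are operators on $\mathcal F$. By Eq. (15), $z_j$ does not depend on $l$, and $y_l$ does not depend on $j$.

Let $G_j$ and $G_l'$ be the propagators over cells $j$ and $l$ for the field $B_0$ alone. They commute with $B_\pm$. Duhamel's formula and Lemma 1 therefore give, in operator norm,

$$
z_j=G_jv_j+O(r),\qquad y_l=w_l^\dagger G_l'+O(r). \tag{17}
$$

For a fixed pair $j,l$ write

$$
z=z_j,\qquad y=y_lU(\tau_l,\tau_{j+1}),\qquad \alpha=yz .
$$

Up to a factor of at most two, $\alpha$ is a partial matrix element of the error amplitude for $B'$.

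Call $\Phi\in\mathcal F$ an *$m$-fold vector* if $\Phi=X_1\cdots X_m\Omega$ with $m\ge1$, where each $X_i$ is an entry of $z$, $y$, $\alpha$, $G_j$, a propagator $U$, or an adjoint of one of these.

**Lemma 4.** *For every $m$-fold vector $\Phi$,*

$$
\|\alpha\Phi\|+\|\alpha^\dagger\Phi\|\le\delta^{1/4}(2+T)^Ce^{Cm}.
$$

*Proof.* For a one-particle vector $g$ of $\mathcal F$, put

$$
|g|_*=\int\Big(\big|[a(g),B(t)]\big|+\sum_n\big|[a(g),b_n(t)]\big|\Big)dt .
$$

Each $X_i$ is a matrix element of a propagator or its adjoint, times a number at most two. Equation (6) and the Leibniz rule give

$$
\|a(g_1)\cdots a(g_q)\Phi\|\le2^mm^q\prod_i|g_i|_* . \tag{18}
$$

Write $B_0(t)=a(e_t)+a^\dagger(e_t)$. The vector $e_t$ vanishes outside at most three cells, and Eq. (4) gives $|\partial_t^ne_t|_*\le CR^nM_n$.

Let $\Phi'$ be an $m'$-fold vector. Normal ordering with respect to $B_0$ yields

$$
\langle\Phi',\alpha\Phi\rangle=\sum_{p,q}\frac1{p!\,q!}\int\alpha_{p+q}(\mathbf t,\mathbf u)\,h_{pq}(\mathbf t,\mathbf u)\,d\mathbf t\,d\mathbf u, \tag{19}
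$$

where

$$
\alpha_k=\frac{\langle\varphi_j\otimes\varphi_l'\otimes\Omega,\mathcal A'_k\rangle}{c'_j\sqrt{F_{l+1}}},\qquad h_{pq}=\big\langle a(e_{t_1})\cdots a(e_{t_p})\Phi',\,a(e_{u_1})\cdots a(e_{u_q})\Phi\big\rangle .
$$

Equation (19) is Wick's theorem for vectors with finitely many quanta. Truncating the number of quanta preserves Eq. (18), and $|\alpha_k|\le2$. The identity thus extends to $\Phi,\Phi'$ by dominated convergence.

By Eq. (18), $[h_{pq}]\le2^{m+m'}(Cm')^p(Cm)^q$. Lemma 3 now gives

$$
|\langle\Phi',\alpha\Phi\rangle|\le\delta^{1/2}(2+T)^Ce^{C(m+m')}.
$$

Apply this to the pairs $(\alpha\Phi,\Phi)$ and $(\Phi,\alpha^\dagger\Phi)$. ∎

### C. Complementary projectors

By Eq. (17), both $z^\dagger z$ and $yy^\dagger$ equal $1+O(r)$. We can therefore define the orthogonal projectors

$$
Q=z(z^\dagger z)^{-1}z^\dagger,\qquad \Pi=y^\dagger(yy^\dagger)^{-1}y .
$$

Lemma 4 says that they are nearly orthogonal on the states of interest. We need them to be nearly complementary as well. It is here that the system must have only two levels.

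**Lemma 5.** *There is $c_4>0$ such that, for all sufficiently small $c_*$ and $\varepsilon$,*

$$
\|(1-Q-\Pi)\Psi\|\le e^{-c_4\Lambda}
$$

*for every state $\Psi=U(t,t')\,w\otimes\Omega$ in $\mathbb C^2\otimes\mathcal F$.*

*Proof.* Put $\tilde G=G_l'U(\tau_l,\tau_{j+1})$ and $G=\tilde GG_j$. Then $G$ is the propagator for $B_0$ over a time at most $18r$. With $v=v_j$ and $w=w_l$, we have $\alpha=w^\dagger Gv+O(r)$.

For a $2\times2$ matrix $X$ with operator entries, let $X^\sharp=(X_{11}+X_{22})1-X$. This operation reverses products of qubit matrices and satisfies $A^\sharp=-A$. Along the evolution that produces $G$,

$$
\frac d{dt}(G^\sharp G)=i\,[B_0(t),G]^\sharp\,A(t)\,G .
$$

The commutators of $B_0$ are numbers bounded independently of $r$, so $[B_0(t),G]=O(r)$ by Eq. (6). Hence $G^\sharp=G^\dagger+O(r^2)$.

Put $v_\perp=(-\bar v_2,\bar v_1)$, where $v_1,v_2$ here denote the components of $v$, and define $w_\perp$ likewise. The identity $w_\perp^\dagger Gv_\perp=v^\dagger G^\sharp w$ gives

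$$
w_\perp^\dagger Gv_\perp=\alpha^\dagger+O(r).
$$

Let $D=1-Q-\Pi$. By Eq. (17), $Q=G_jvv^\dagger G_j^\dagger+O(r)$ and $\Pi=\tilde G^\dagger ww^\dagger\tilde G+O(r)$. We also have

$$
G-Gvv^\dagger-ww^\dagger G=w_\perp w_\perp^\dagger Gv_\perp v_\perp^\dagger-ww^\dagger Gvv^\dagger .
$$

Therefore

$$
D=D_0+D_1,\qquad D_1=\tilde G^\dagger\big(w_\perp\alpha^\dagger v_\perp^\dagger-w\,\alpha\,v^\dagger\big)G_j^\dagger, \tag{20}
$$

where $D_0=O(r)$ has norm at most $1/2$.

Any two projectors satisfy $D=D^2-\Pi Q-Q\Pi$; compare Ref. [16]. Write $D^2=D_0D+D_1D$ and move the first term to the left. This gives

$$
\|D\Psi\|\le2\big(\|D_1D\Psi\|+\|\Pi Q\Psi\|+\|Q\Pi\Psi\|\big). \tag{21}
$$

The nonzero spectra of $zz^\dagger$ and $y^\dagger y$ lie within $1/2$ of one. Thus $Q$ and $\Pi$ are within $2^{-k}$ in norm of

$$
1-(1-zz^\dagger)^k\qquad\text{and}\qquad1-(1-y^\dagger y)^k .
$$

Substitute these polynomials in the factor next to $\Psi$ in each term on the right of Eq. (21). The first polynomial begins with $z$, and the second with $y^\dagger$. Each term then becomes a sum of at most $C^k$ expressions, in which a bounded operator follows $\alpha$ or $\alpha^\dagger$ acting on an $m$-fold vector with $m\le2k+2$. By Lemma 4,

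$$
\|D\Psi\|\le C2^{-k}+\delta^{1/4}(2+T)^Ce^{Ck}.
$$

Take $k$ to be a small multiple of $\Lambda$, and $c_*$ so small that $(2+T)^C\le\delta^{-1/8}$. ∎

### D. Proof of Theorem 2

Suppose that every initial state has error at most $1/2$. The first cell is idle, so $F_0=F_1\le1/2$, whereas $F_N=1$. Let $j_0$ be the last index with $F_{j_0}\le1/2$. Then $1\le j_0<N$, and $y_l$ is defined for $j_0\le l<N$.

Let $\Pi_l$ project onto the range of $y_l^\dagger$, and $Q_j$ onto the range of $z_j$. Restart the true dynamics at time $\tau_{j_0}$, with the auxiliary fields as spectators:

$$
\Psi_j=U(\tau_j,\tau_{j_0})\,w_{j_0}\otimes\Omega .
$$

Put $U_j=U(\tau_{j+1},\tau_j)$. For $j_0\le j\le N-2$, apply Lemma 5 to the pairs of cells $(j-1,j)$ and $(j-1,j+1)$. Both

$$
(1-Q_{j-1}-\Pi_j)\Psi_j\qquad\text{and}\qquad(1-Q_{j-1}-U_j^\dagger\Pi_{j+1}U_j)\Psi_j
$$

have norm at most $e^{-c_4\Lambda}$. Subtracting them gives

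$$
\|\Pi_{j+1}\Psi_{j+1}\|\ge\|\Pi_j\Psi_j\|-2e^{-c_4\Lambda}. \tag{22}
$$

It remains to identify the projectors at the two ends. Equation (17) gives $\Pi_l=G_l'^\dagger w_lw_l^\dagger G_l'+O(r)$. By Duhamel's formula and Lemma 1, $G'_l$ changes both $\Psi_l$ and $w_lw_l^\dagger\Psi_l$ by $O(r)$. Hence

$$
\Pi_l\Psi_l=w_lw_l^\dagger\Psi_l+O(r).
$$

At $l=j_0$ this vector has norm $1-O(r)$. At $l=N-1$ we have $w_lw_l^\dagger=P$, and also $\Psi_N=\Psi_{N-1}+O(r)$. Summing Eq. (22),

$$
\sqrt{F_{j_0}}\ge\|P\Psi_N\|\ge1-O(r)-2Ne^{-c_4\Lambda}.
$$

For small $r$, $c_*<c_4$ and small $\varepsilon$, the right side exceeds $1/\sqrt2$. This contradicts the choice of $j_0$. ∎

## V. Results and Comparison

### A. Results for Open-loop Control

By Theorem 2, a control with worst-case error at most $\varepsilon$ must have $\ln T>c_*\Lambda$. Solving this inequality and the bound of Theorem 1 for $\varepsilon$, we obtain for large $T$

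$$
\beta\omega_c\ln T-C\ln\ln T\;\le\;\ln\frac1{\varepsilon_*(T)}\;\le\;
\begin{cases}C\ln T\,(\ln\ln T)^2,&s=1,\\ C(\ln T)^2,&s\ge2.\end{cases} \tag{23}
$$

This proves Eq. (1). It holds for every pure target, every coupling direction, and every nonzero coupling strength.

The same limit applies to a known mixed initial state. If its smallest eigenvalue is $p>0$ and its error is $\varepsilon$, then some pure state has error at most $\varepsilon$, and all states have error at most $\varepsilon/p$. Theorem 2 applies once $\varepsilon\le p/2$.

Thus the ceiling on purity conjectured in Ref. [2] is absent, and a cost in time takes its place. When the target is the ground state, the effective temperature is asymptotically $\omega_0/\ln(1/\varepsilon)$. In an Ohmic environment its optimal value is $(\ln T)^{-1+o(1)}$.

### B. Comparison with Earlier Work

*1. Efficiency.* References [9–11] allow $\ln(1/\varepsilon)$ to grow at least linearly in $T$. Equation (23) is exponentially stronger, for the narrower class of qubits described by Eq. (2). It covers arbitrary non-Markovian protocols in this model. A gap remains between its two sides, and we have not determined whether $\beta\omega_c$ is the exact exponent.

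*2. Feasibility.* The scheme uses only the two control fields of Ref. [2]. It needs no measurement, ancilla or tunable coupler. It does rely on fast switching to shape the effective coupling, and we have not optimized the amplitude that this requires. The statements are asymptotic, with constants that depend on the environment.

*3. Robustness.* Like the feedback scheme of Ref. [3], the control works for every initial state. With random signs in Eq. (7), it meets the stated error on average, and no decoherence function has to be evaluated. The lower bound on the error uses only Gaussian statistics and Eq. (4), so it holds for any spectrum with those properties. It makes no claim about zero temperature, hard cutoffs or algebraic spectral tails.

In summary, open-loop control can take an unknown qubit state to any pure target in the exact spin-boson dynamics, in a time polynomial in the inverse error. In an Ohmic environment the logarithm of that time is optimal up to a factor $O((\ln\ln\varepsilon^{-1})^2)$.
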